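\documentclass[envcountsame,10pt]{llncs}

\usepackage{amsmath,amssymb,times}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\inc}{{\rm inc}}
\newcommand{\dec}{{\rm dec}}
\newcommand{\zero}{{\rm zero}}
\newcommand{\nil}{{\rm nil}}
\newcommand{\cin}{{\rm in}}
\newcommand{\cout}{{\rm out}}

\begin{document}
\title{The Multiplicity Equivalence Problem for\\
MSO Tree Transducers is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
It is undecidable whether two nondeterministic MSO definable
tree-to-string or tree-to-tree transducers produce, on every input,
each output the same number of times. No algorithm can even tell such
pairs apart from pairs that have disjoint nonempty sets of outputs on
some input. Hence weighted and probabilistic equivalence are
undecidable too.
\end{abstract}

Equivalence of nondeterministic finite state transducers cannot be
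decided~\cite{gri68}, and there are two classical ways around this.
The first is to give up nondeterminism. This works for two-way
transducers~\cite{gur82} and, as Engelfriet and Maneth showed, for
the transducers of monadic second-order logic (MSO) that have strings
or trees as output, on any context-free set of input
graphs~\cite{engman06}. It also works for top-down tree-to-string
transducers with unbounded copying~\cite{seimankem18}.
The second way is to keep nondeterminism and to count: two devices are
{\it multiplicity equivalent\/} if they have equally many runs for each
input and output. This is the notion of equivalence behind weighted and
probabilistic models. It is decidable for tree automata~\cite{sei90}
and, by the theorem of Harju and Karhum\"aki, for one-way transducers
with any number of tapes~\cite{harkar91}.
For deterministic transducers, multiplicity equivalence is just
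equivalence. So a decision procedure for multiplicity equivalence of
nondeterministic MSO tree transducers would unite the two approaches.

We prove that there is no such procedure. There are two fixed MSO
tree-to-string transducers for which, given a regular set of input
trees, one cannot distinguish between the following extremes:
they are multiplicity equivalent on that set, or they have no
output in common on one of its trees. Thus counting in another
semiring does not help, and neither does comparing probabilities
only approximately. The problem is decidable if all output letters
commute, so two noncommuting letters mark the exact border.
We do not settle the equivalence problem for deterministic macro tree
transducers, which is left open in~\cite{engman06}.

The proof simulates a counter machine in such a way that any error in
the simulation makes the runs of the two transducers cancel each other.
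Letting errors produce a zero factor is an idea
from~\cite{bendufshawor17,boipiosch18}; it was recently applied to
higher-order recursion schemes in~\cite{xiasun26}.
Those constructions copy data an unbounded number of times, which an
MSO transducer cannot do. Two ingredients replace the copying.
First, a perfect tree of height $m$ can test, by cancellation, whether
a given number is smaller than $m$. Second, these same tests can be
made to check that the trees that carry them out are perfect, with
every input node used at most twice.
For background on MSO logic and MSO transducers
we refer to~\cite{coueng12}.

{\bf Convention:}
Output graphs are considered up to isomorphism.

Graphs, trees, and transducers are as in~\cite{engman06}.
In particular, a string of length $n$ is a path with $n+1$ nodes whose
edges carry the letters, and trees are finite, ranked, and ordered.
The $j$-th child of a node $u$ is written $u.j$.
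An {\it MSO transducer\/} $M$ consists of a finite set of copy names,
a domain formula, node formulas, and edge formulas.
The node formulas say which copies of an input node occur in the
output and how they are labeled, and the edge formulas say which
of them are joined by edges.
All formulas may use fixed node-set variables $Y_1,\dots,Y_p$, the
{\it parameters}. If $p=0$, then $M$ is {\it deterministic}.

A {\it run\/} of $M$ on a graph $g$ is a valuation of the parameters,
by sets of nodes of $g$, that makes the domain formula true.
Every run determines one output graph.
We write $\mu_M(g,h)$ for the number of runs on $g$ with output $h$.
Transducers $M$ and $M'$ are {\it multiplicity equivalent on\/}
a set $D$ of graphs if $\mu_M(g,h)=\mu_{M'}(g,h)$ for all $g\in D$
and all $h$.

We begin with the test that compares two numbers.
Consider a finite forest of binary trees. Its nodes will be called
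{\it cells}, to keep them apart from the nodes of input trees.
A cell $x$ is either a {\it leaf}, or it is {\it inner\/} and has
a left child $\ell(x)$ and a right child $r(x)$.
Let $B(x)$ be the set of descendants of $x$, including $x$, and let
$L(x)=\{x,\ell(x),\ell(\ell(x)),\dots\}$ be the leftmost branch of
$B(x)$. The {\it letter\/} of a cell is $a$ if the cell is inner, and
$b$ if it is a leaf. For $j\in\nat$, the string $c_j=a^jb$ is called
a {\it block}. Reading the letters of $L(x)$ from the top down gives
a block, which we denote by $c(x)$.
The cell $x$ is {\it perfect of height $m$\/} if all leaves in $B(x)$
have distance $m$ from $x$. In that case $c(x)=c_m$.

For a cell $x$, a set $S$ of inner cells, and a string $v$, define the
string
\[
W_x(S,v)=
\begin{cases}
v & \text{if $x$ is a leaf,}\\
W_{\ell(x)}(S,v)\; W_{r(x)}(S,c(r(x))) & \text{if $x$ is inner and $x\notin S$,}\\
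W_{r(x)}(S,c(r(x)))\; W_{\ell(x)}(S,v) & \text{if $x\in S$.}
\end{cases}
\]
Thus $v$ is handed down along $L(x)$, and $S$ says where the order of
the two children is switched.
The string depends on $S$ only through $S\cap B(x)$, and its length does
not depend on $S$ at all.
Let $\mathcal{S}(x)$ be the collection of all sets of inner cells of $B(x)$.

\begin{lemma}\label{lm_test}
Let $x$ be perfect of height $m$, and let $j\in\nat$.\\
(1) If $j<m$, then there is a permutation $S\mapsto S'$ of
$\mathcal{S}(x)$ such that, for all $S$, the sizes of $S$ and $S'$ have
different parity and $W_x(S,c_j)=W_x(S',c_j)$.\\
(2) If $j\geq m$, then the mapping $S\mapsto W_x(S,c_j)$ is injective
on $\mathcal{S}(x)$.
\end{lemma}
\begin{proof}
(1) Let $y$ be the cell of height $j+1$ in $L(x)$.
Both children of $y$ are perfect of height $j$.
Hence $c(r(y))=c_j$, and there is a unique isomorphism between the
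ordered trees $B(\ell(y))$ and $B(r(y))$.
To obtain $S'$ from $S$, exchange the parts of $S$ in these two trees
along the isomorphism, and add $y$ if $y\notin S$ or remove it if $y\in S$.
Doing this twice gives back $S$, and $|S'|=|S|\pm 1$.

Let $v_1=W_{\ell(y)}(S,c_j)$ and $v_2=W_{r(y)}(S,c_j)$.
Then $W_{\ell(y)}(S',c_j)=v_2$ and $W_{r(y)}(S',c_j)=v_1$.
So $W_y(S,c_j)$ and $W_y(S',c_j)$ both equal $v_1v_2$ if $y\notin S$,
and both equal $v_2v_1$ if $y\in S$.
Since $y\in L(x)$, and since $S$ and $S'$ agree outside $B(y)$,
it follows that $W_x(S,c_j)=W_x(S',c_j)$.

(2) A product of blocks has only one factorization into blocks.
We show by induction on $m$ that, for all $j\geq m$, the string
$W_x(S,c_j)$ determines $S\cap B(x)$ and is a product of $2^m$ blocks,
one of which is $c_j$ while all others are among $c_0,\dots,c_{m-1}$.
This is clear for $m=0$.
For $m>0$ the string is the product, in some order, of
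$v_1=W_{\ell(x)}(S,c_j)$ and $v_2=W_{r(x)}(S,c_{m-1})$,
and the induction hypothesis applies to both.
This gives the claim on the blocks.
Moreover, the block $c_j$ occurs in $v_1$ and not in $v_2$.
So it is one of the first $2^{m-1}$ blocks if and only if $x\notin S$.
Hence the string determines whether $x\in S$, and it determines $v_1$ and
$v_2$. These in turn determine $S\cap B(\ell(x))$ and $S\cap B(r(x))$.
\qed
\end{proof}

For instance, if $m=1$ then the two strings are $c_jb$ and $bc_j$, and
they coincide just when $j=0$.
In algebraic terms, the signed sum $P_m(v)=\sum_S(-1)^{|S|}W_x(S,v)$ is
an iterated commutator: $P_0(v)=v$ and $P_{m+1}(v)=[P_m(v),P_m(c_m)]$.
Eliminating generators one at a time by commutators is a familiar
device in free Lie algebras, see~\cite{reu93}.

We now describe the input trees. Let
$I=\{\inc_q,\dec_q,\zero_q\mid q\in\{1,2\}\}$
be the set of {\it instructions\/} for two counters.
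A string in $I^*$ is {\it executable\/} if it can be carried out from
some initial counter values in $\nat$, where $\inc_q$ adds one to
counter~$q$, $\dec_q$ requires counter $q$ to be positive and subtracts
one, and $\zero_q$ requires counter $q$ to be zero.

Let $\Sigma$ be the ranked alphabet with the symbols $e$ and $\nil$ of
rank $0$, the instructions of rank $2$, and $f$ of rank $4$.
A tree over $\{e,f\}$ is {\it perfect of height $m$\/} if all its leaves
have depth $m$. A {\it history\/} is a tree
\[
t=\iota_1(s_1,\iota_2(s_2,\dots,\iota_n(s_n,\nil)\cdots))
\]
where each $\iota_k$ is an instruction, each $s_k$ is a tree over
$\{e,f\}$, and $s_k=e$ if and only if $\iota_k\in\{\zero_1,\zero_2\}$.
Its {\it instruction string\/} is $\iota_1\cdots\iota_n$.
The intention is that $s_k$ is perfect, and that its height is the larger
of the values of the affected counter before and after step $k$.

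To a history $t$ we associate a forest of cells.
The cells are the pairs $(u,i)$ where $u$ is a node of $t$ with label
$e$ or $f$, and $i\in\{1,2\}$.
If $u$ has label $e$, then both of its cells are leaves.
If $u$ has label $f$, then both are inner, with
\[
\begin{array}{l@{\qquad}l}
\ell(u,1)=(u.1,1), & r(u,1)=(u.2,1),\\
\ell(u,2)=(u.3,2), & r(u,2)=(u.4,2).
\end{array}
\]
If the subtree of $t$ at $u$ is perfect of height $m$, then so
are the cells $(u,1)$ and $(u,2)$.
For $1\leq k\leq n$, with $u_k$ the root of $s_k$, define
\[
\cin_k=
\begin{cases}
(u_k.1,1) & \text{if $\iota_k\in\{\inc_1,\inc_2\}$,}\\
(u_k,1) & \text{otherwise,}
\end{cases}
\]
\[
\cout_k=
\begin{cases}
(u_k.3,2) & \text{if $\iota_k\in\{\dec_1,\dec_2\}$,}\\
(u_k,2) & \text{otherwise.}
\end{cases}
\]
A pair $(k,k')$ with $k<k'$ is a {\it link\/} if $\iota_k$ and
$\iota_{k'}$ concern the same counter and no instruction between them does.
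The history $t$ is {\it correct\/} if all $s_k$ are perfect and,
for every link $(k,k')$, the cells $\cout_k$ and $\cin_{k'}$ have the same
height.

\begin{lemma}\label{lm_exec}
A string in $I^*$ is executable if and only if it is the instruction
string of a correct history.
\end{lemma}
\begin{proof}
Suppose that $s_k$ is perfect of height $h$, and let $\alpha_k$ and
$\beta_k$ be the heights of $\cin_k$ and $\cout_k$.
Then $(\alpha_k,\beta_k)$ is $(h-1,h)$ for an increment and $(h,h-1)$ for
a decrement, where any $h\geq 1$ is possible, and it is $(0,0)$ for a zero
test. These are exactly the pairs of values that the affected counter can
have before and after $\iota_k$.
Such pairs, one for each $k$, come from an execution if and only if
$\beta_k=\alpha_{k'}$ for every link $(k,k')$.
\qed
\end{proof}

Next we single out some cells of a history, the {\it ports}, and
define a permutation $\nu$ of them by listing its cycles.
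There are two kinds of cycles.
\begin{itemize}
\item[(a)] For every node $u$ with label $f$, the cells
$(u.1,2)$, $(u.2,2)$, $(u.3,1)$, $(u.4,1)$ are ports, and they form a
cycle of $\nu$ in this order.
\item[(b)] For every link $(k,k')$, the cells $\cout_k$ and $\cin_{k'}$
are ports, and $\nu$ exchanges them.
\end{itemize}
The roots of the forest of cells are precisely the cells listed in (a)
together with the cells $(u_k,1)$ and $(u_k,2)$ for $1\leq k\leq n$.
Furthermore, $\cin_k\in B(u_k,1)$ and $\cout_k\in B(u_k,2)$.
So every tree of the forest contains at most one port, and no port is
listed twice. Consequently $\nu$ is well defined, and
{\it the sets $B(x)$ of distinct ports $x$ are disjoint}.

A cell is {\it active\/} if it lies in $B(x)$ for a port $x$.
A {\it switch set\/} of $t$ is a set of active inner cells; it is
{\it even\/} or {\it odd\/} according to its size.
We order all cells $(u,i)$ by the pre-order of $u$, and then by $i$,
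and call this the {\it fixed order}.
If $x_1,\dots,x_d$ are the ports in the fixed order and $S$ is a switch
set, then we let
\[
W(t,S)=W_{x_1}(S,c(\nu(x_1)))\;\cdots\;W_{x_d}(S,c(\nu(x_d))).
\]
In words, every port tests the block of the next port on its cycle.

\begin{lemma}\label{lm_gap}
Let $t$ be a history.\\
(1) If $t$ is not correct, then every string equals $W(t,S)$ for
as many even as odd switch sets $S$.\\
(2) If $t$ is correct, then the mapping $S\mapsto W(t,S)$ is injective.
\end{lemma}
\begin{proof}
(1) We claim that some cycle of $\nu$ consists of perfect cells that do
not all have the same height.
If one of the $s_k$ is not perfect, choose a lowest node $u$ in it whose
subtree is not perfect. Then $u$ has label $f$, and the subtrees at its
four children are perfect but not all of the same height. So the cycle (a)
of $u$ is as claimed.
If all $s_k$ are perfect, then some link violates the condition on heights,
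and its cycle (b) is as claimed.

Going around this cycle, the height must drop somewhere.
Thus there is a port $x$ that is perfect of some height $m$, with
$c(\nu(x))=c_j$ and $j<m$.
Given a switch set $S$, apply the permutation of Lemma~\ref{lm_test}(1)
to $S\cap B(x)$ and leave the rest of $S$ as it is.
This permutes the switch sets and changes their parity.
It preserves the factor of $W(t,S)$ that belongs to $x$.
It also preserves the factor of every other port $x'$, because $B(x')$ is
disjoint from $B(x)$ and $c(\nu(x'))$ does not depend on $S$.

(2) Now every port $x$ is perfect and has the same height as $\nu(x)$.
The lengths of the $d$ factors of $W(t,S)$ do not depend on $S$, so $W(t,S)$
determines these factors. By Lemma~\ref{lm_test}(2), the factor of $x$
determines $S\cap B(x)$. The union of these sets is~$S$.
\qed
\end{proof}

\begin{lemma}\label{lm_mso}
There are MSO tree-to-string transducers $M_0$ and $M_1$ such that,
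for every history $t$, the runs of $M_0$ on $t$ correspond bijectively to
the even switch sets of $t$, the runs of $M_1$ correspond bijectively to
the odd ones, and the run that corresponds to $S$ has output $W(t,S)$.
\end{lemma}
\begin{proof}
We first show that $W(t,S)$ lists the letters of the active cells, each
cell exactly once.
Order the active leaves as follows.
Leaves below different ports are compared by the fixed order of these ports.
For two leaves below the same port, let $y$ be their lowest common
ancestor; the one in $B(\ell(y))$ comes first if $y\notin S$, and the one in
$B(r(y))$ comes first if $y\in S$. Call this order $<_S$.

For a port $x$, the set $B(x)$ is the disjoint union of $L(x)$ and of the
branches $L(r(y))$ for the inner cells $y\in B(x)$.
Each of these branches contains exactly one leaf.
For a leaf $z\in B(x)$, put
\[
N(z)=
\begin{cases}
L(\nu(x)) & \text{if $z\in L(x)$,}\\
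L(r(y)) & \text{if $z\in L(r(y))$ for an inner cell $y\in B(x)$.}
\end{cases}
\]
Since $\nu$ permutes the ports, the sets $N(z)$ partition the active cells.
Unfolding the recursive definition of $W_x$ shows that $W(t,S)$ is obtained
by going through the active leaves $z$ in the order $<_S$ and writing down
the letters of $N(z)$ from the top down.
So $W(t,S)$ lists the letters of the active cells in the following
linear order $\prec_S$: for $y\in N(z)$ and $y'\in N(z')$,
\[
y\prec_S y' \quad\text{iff}\quad
z<_S z', \text{ or $z=z'$ and $y$ is a proper ancestor of $y'$.}
\]

A set of cells is represented by two sets of nodes, one for each value
of $i$, and a relation on cells by a finite family of relations on nodes.
In this representation all notions used above are MSO definable, by formulas
that do not depend on $t$.
Indeed, $\ell$ and $r$ are given by the child relations of $t$, and the
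relations $y\in B(x)$ and $y\in L(x)$ are obtained from them by
reflexive-transitive closure.
The links, the ports, $\nu$, and the fixed order are definable from labels,
children, and ancestors in $t$.
The relations $<_S$, $y\in N(z)$, and $\prec_S$ are first-order definable
from these and from $S$.
Finally, the parity of $|S|$ is MSO definable, because one can quantify over
the subset that contains every second element of $S$ in the fixed order.

For $\varepsilon\in\{0,1\}$, the transducer $M_\varepsilon$ has parameters
$Y_1,Y_2$, which represent the set $S=\{(u,i)\mid u\in Y_i\}$.
Its domain formula says that the input is a history, that $S$ is a switch
set, and that $|S|\equiv\varepsilon\pmod 2$.
Its copy names are $0,1,2$.
For $i\in\{1,2\}$, copy $i$ of a node $u$ occurs in the output if $(u,i)$ is
an active cell. Copy $0$ occurs for the root only, and is the last node of
the output path.
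Every active cell has one outgoing edge, labeled with its letter.
This edge leads to the successor of the cell in $\prec_S$, or to copy $0$ of
the root if there is no successor.
\qed
\end{proof}

A {\it two-counter machine\/} is a finite automaton over $I$.
It {\it halts\/} if it accepts a string that can be carried out starting
with both counters zero.
The halting problem for Turing machines reduces to this
property~\cite{min67}.

\begin{theorem}\label{theo_main}
Let $M_0,M_1$ be the transducers of Lemma~\ref{lm_mso}.
From a two-counter machine $A$ one can construct a regular tree language $D$
such that both transducers have a run on every tree in $D$, and the following
hold.\\
(1) If $A$ does not halt, then $M_0$ and $M_1$ are multiplicity equivalent
on $D$.\\
(2) If $A$ halts, then there is a tree in $D$ on which all runs of $M_0$ and
$M_1$, taken together, have pairwise different outputs.\\
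In particular, multiplicity equivalence of MSO tree-to-string transducers is
undecidable.
\end{theorem}
\begin{proof}
Let $R\subseteq I^*$ be the language accepted by $A$, and let $D$ be the set of
histories whose instruction string is in
\[
R'=\zero_1\,\zero_2\,\inc_1\,\dec_1\cdot R .
\]
Since $R'$ is regular, $D$ is effectively a regular tree language.
In every $t\in D$ the pair $(3,4)$ is a link, so $\cout_3$ is a port, and it
is an inner cell. Hence $t$ has both even and odd switch sets, and both
transducers have a run on $t$.

The first four instructions force both counters to be zero when the string
from $R$ begins. So $A$ halts if and only if $R'$ contains an executable
string. By Lemma~\ref{lm_exec}, this holds if and only if $D$ contains a
correct history. Statements (1) and (2) now follow from
Lemmas~\ref{lm_gap} and~\ref{lm_mso}.
\qed
\end{proof}

Inequivalence can be recognized by enumerating input trees and runs, so the
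problem is in fact $\Pi^0_1$-complete.

\subsubsection*{Weighted and Probabilistic Transductions}

Regular tree languages are effectively MSO definable (see~\cite{coueng12}),
so the set $D$ of Theorem~\ref{theo_main} can be built into the domain
formulas. Also, the output strings can be produced as monadic trees.
Thus the theorem applies to tree-to-tree transducers, compared on all inputs.

Let $K$ be a semiring. Call two transducers {\it $K$-equivalent\/} if their
multiplicities agree in $K$, where the number $n$ stands for the sum of $n$
ones. This is equivalence of weighted transducers in the special case where
every run has weight one.
In case (1) of the theorem the transducers are $K$-equivalent. In case (2)
some output has multiplicity one for $M_0$ and zero for $M_1$.

\begin{corollary}
For every semiring $K$ with $0\neq 1$, it is undecidable whether two
MSO tree transducers are $K$-equivalent.
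\end{corollary}

For the Boolean semiring this is ordinary equivalence, whose undecidability
follows from~\cite{gri68}, as observed in~\cite{engman06}. For $\nat$ and
$\mathbb{Q}$ it stands in contrast to~\cite{harkar91}.

A {\it randomized\/} MSO transducer is one whose domain formula is true for
all input trees and all valuations. Deciding by independent fair coins which
nodes belong to which parameters, we obtain for every input a probability
distribution on the outputs.

\begin{corollary}\label{cor_prob}
No algorithm, given two randomized MSO tree transducers, accepts whenever their
output distributions are equal on every input, and rejects whenever these
distributions have disjoint supports on some input.
\end{corollary}
\begin{proof}
Take $D$ from Theorem~\ref{theo_main} and modify $M_\varepsilon$ as follows.
On a tree outside $D$ it outputs the empty string.
On $t\in D$ it takes the set of active inner cells selected by $Y_1,Y_2$.
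If the parity of this set is not $\varepsilon$, it adds or removes the first
active inner cell in the fixed order. It then outputs $W(t,S)$ for the resulting
set $S$. All this is MSO definable, and $S$ is uniformly distributed on the
switch sets of parity $\varepsilon$. There are equally many even and odd switch
sets. So the two cases of the theorem become the two cases of the corollary.
\qed
\end{proof}

In particular, the largest total variation distance between the two output
distributions, taken over all inputs, cannot be computed to within any additive
error less than $1/2$.

If the outcomes of the coins are written into the node labels, then a randomized
MSO tree transducer becomes a deterministic one. Such a transducer can be turned
effectively into a deterministic macro tree transducer of linear size
increase~\cite{engman99,engman03}.
By~\cite{engman06} one can decide whether two of these give the same output for
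each outcome of the coins. Corollary~\ref{cor_prob} shows that this is lost when
only the distributions are compared.

\begin{corollary}
It is undecidable whether two deterministic macro tree transducers of linear
size increase, reading trees with two random bits at each node, have the same
output distribution for every underlying tree.
\end{corollary}

The algorithm of~\cite{engman06} works on NR sets, i.e., sets generated by
context-free node replacement graph grammars. It reduces equivalence to a question
about transducers whose outputs are {\it dgraphs}, graphs without edges, for which
only the number of nodes with each label matters.
For such outputs, multiplicities can be handled by a standard use of weighted
automata. We include the argument because it locates the border of decidability.

\begin{proposition}\label{prop_dgraph}
Multiplicity equivalence of MSO graph-to-dgraph transducers on a given NR set is
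decidable.
\end{proposition}
\begin{proof}
An NR set is effectively the image of a regular tree language under a deterministic
MSO transducer~\cite{coueng12}. Composing with this transducer preserves
multiplicities if each parameter is represented by one set per copy name,
restricted to those nodes whose copy occurs in the graph.
So we may assume that the inputs form a regular tree language $D$.

Let $M$ have the output labels $\sigma_1,\dots,\sigma_k$.
Encode a run on $t\in D$ by annotating each node with the parameters it belongs to,
and with the vector $(n_1,\dots,n_k)$, where $n_i$ is the number of its copies in the
output that have label $\sigma_i$.
The set of these annotated trees is MSO definable, and so it is accepted by a
deterministic bottom-up tree automaton.
Give each transition the weight $z_1^{n_1}\cdots z_k^{n_k}$ read from its annotation,
and then erase the annotations, adding up the weights of transitions that become equal.
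The result is a weighted tree automaton over the field $\mathbb{Q}(z_1,\dots,z_k)$.
Its value is zero outside $D$. Its value on $t\in D$ is a polynomial whose
coefficients are the numbers $\mu_M(t,h)$.
Equivalence of weighted tree automata over a computable field is
decidable~\cite{sei90}.
\qed
\end{proof}

Suppose now that output strings are counted modulo a fixed set of commutations
$\sigma\sigma'=\sigma'\sigma$ between letters.
If all letters commute, then Proposition~\ref{prop_dgraph} applies.
Otherwise, two letters that do not commute can serve as $a$ and $b$ in
Theorem~\ref{theo_main}.

\begin{corollary}
Multiplicity equivalence of MSO tree-to-string transducers modulo a fixed set of
commutations is decidable if and only if all output letters commute.
\end{corollary}

Our proof needs perfect subtrees of unbounded height, and it needs different runs of
one transducer that have the same output. It therefore does not apply to string inputs,
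to unambiguous transducers, or to ordinary equivalence of deterministic macro tree
transducers.

\end{document}
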